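\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\DD{\mathcal D}
\newcommand\QQ{\mathcal Q}
\newcommand\ep{\varepsilon}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\dimu{\underline{\dim}}
\newcommand\conv{\operatorname{conv}}

\begin{document}

\title[The optimal multivariate multifractal formalism]{The optimal multivariate multifractal formalism and the description of all possible spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Legendre transform of the joint $L^q$-spectrum of several measures does not bound their joint multifractal spectrum, and Seuret showed that the two may have disjoint supports. We prove that a valid bound is obtained by restricting the transform to the vectors $q$ with at most one positive coordinate. We then describe all the pairs formed by an $L^q$-spectrum and a multifractal spectrum with non-empty support. For two or more measures, our bound is the only relation between them. The bound is an equality for weak Gibbs measures and for Seuret's randomly correlated binomial measures, which corrects an earlier statement about the latter.
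\end{abstract}

\maketitle

\section{Introduction}

This article determines what the joint $L^q$-spectrum of several measures says about their joint multifractal spectrum.

Let $\bmu=(\mu_1,\dots,\mu_n)$ be a tuple of Borel probability measures on $[0,1]^d$. Its vector of lower local dimensions at $x$ is
\[
h_\bmu(x)=\big(\dimu(\mu_i,x)\big)_{1\le i\le n},\qquad
\dimu(\mu_i,x)=\liminf_{r\to0^+}\frac{\log\mu_i(B(x,r))}{\log r},
\]
and its multivariate multifractal spectrum is
\[
D_\bmu(H)=\dim\{x\in[0,1]^d: h_\bmu(x)=H\},\qquad H\in\R^n .
\]
Here $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. Let $\DD_j$ be the set of half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d$. For $q\in\R^n$, put $\bmu(A)^q=\prod_i\mu_i(A)^{q_i}$; as in \cite{Se}, this is $0$ if one of the masses vanishes. The $L^q$-spectrum of $\bmu$ is
\[
\tau_\bmu(q)=\liminf_{j\to\infty}\frac{-1}{j}\log_2 Z_j(q),\qquad Z_j(q)=\sum_{I\in\DD_j}\bmu(3I)^q .
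\]
The Legendre spectrum is $\tau_\bmu^*$, where $\tau^*(H)=\inf_{q\in\R^n}(q\cdot H-\tau(q))$. The support of a spectrum is the set where it differs from $-\infty$.

For one measure, the inequality $D_\mu\le\tau_\mu^*$ is classical \cite{BMP}. Barral \cite{Ba} proved that equality is attained for every possible $L^q$-spectrum. He also realized as some $D_\mu$ every upper semicontinuous function with closed support that lies below the diagonal and touches it. Further spectra are prescribed in \cite{BuS,BS}, and the survey \cite{Se20} records that the class of all spectra has not been characterized.

The multivariate theory goes back to \cite{MSKF}. When local dimensions are defined by limits, the Legendre formula holds for Gibbs and self-similar measures \cite{BSS,Ol}. With lower limits even the upper bound fails, because different exponents may be reached at different scales \cite{J1,J2,JLZ}. It can be recovered under additional synchronicity assumptions \cite{J2}. Seuret \cite[Theorem 1.2]{Se} built a pair of measures for which $D_\bmu$ and $\tau_\bmu^*$ have disjoint supports, and he analyzed a pair of randomly correlated binomial measures. Two questions are raised in \cite{JSBPB}: whether another Legendre-type construction gives an upper bound, and what information the Legendre spectrum does contain. We answer both for measures.

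\begin{definition}
Let $\QQ$ be the set of $q\in\R^n$ with at most one positive coordinate. For $\tau:\R^n\to[-\infty,+\infty]$, set
\[
\tau^\sharp(H)=\inf_{q\in\QQ}\big(q\cdot H-\tau(q)\big).
\]
\end{definition}

Thus $\tau^\sharp\ge\tau^*$, with equality when $n=1$.

\begin{theorem}\label{th-bound}
Every tuple $\bmu$ satisfies $D_\bmu\le\tau_\bmu^\sharp$ on $\R^n$.
\end{theorem}

The proof is short, and it applies unchanged to exponents defined by wavelet leaders or oscillations. Our main result is its converse. Let
\[
\Delta=\{(a,s)\in\R^n\times\R:\ 0\le s\le\min(d,a_1,\dots,a_n)\}.
\]
Recall that a set is analytic if it is a continuous image of a Borel subset of a Polish space.

\begin{theorem}\label{th-class}
Let $\tau:\R^n\to[-\infty,+\infty]$, and let $D:\R^n\to[0,d]\cup\{-\infty\}$ have non-empty support. There is a tuple $\bmu$ with $\tau_\bmu=\tau$ and $D_\bmu=D$ if and only if the following conditions hold.
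\begin{enumerate}
\item[(a)] There is a sequence $(b_m,\sigma_m)$ in $\Delta$ such that $\tau(q)=\liminf_{m}(q\cdot b_m-\sigma_m)$ for all $q$.
\item[(b)] The set $\{D>t\}$ is analytic for every $t\in\R$.
\item[(c)] $D\le\tau^\sharp$.
\item[(d)] (Only when $n=1$.) Either $D(H)=H$ for some $H$, or there are uncountably many $H$ with $D(H)\ge0$ and $\tau^*(H)=H$.
\end{enumerate}
\end{theorem}

Condition (a) involves only $\tau$. For finite $\tau$ it means that $\tau(q)=\min_{(a,s)\in F}(q\cdot a-s)$ for some non-empty compact set $F\subset\Delta$. Condition (b) involves only $D$, and every Borel function satisfies it. So for $n\ge2$, the inequality of Theorem \ref{th-bound} is the only relation between the two spectra. In particular one may take $D=\tau^\sharp$ whenever this function is not identically $-\infty$, and no better bound in terms of $\tau_\bmu$ exists. We also obtain the list of all multifractal spectra, which to our knowledge is new even for $n=1$.

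\begin{corollary}\label{cor-D}
A function $D:\R^n\to[0,d]\cup\{-\infty\}$ with non-empty support is the spectrum of some tuple if and only if it satisfies {\rm(b)}, $D(H)\le\min_iH_i$ for all $H$, and, when $n=1$, either $D(H)=H$ for some $H$ or $D(H)\ge0$ for uncountably many $H\in[0,d]$.
\end{corollary}

The next corollary says exactly when the phenomenon of \cite[Theorem 1.2]{Se} can occur with a finite $L^q$-spectrum. Inequalities between vectors are coordinatewise.

\begin{corollary}\label{cor-finite}
Let $n\ge2$, and let $\tau:\R^n\to\R$ be the $L^q$-spectrum of some tuple. Then
\begin{equation}\label{minmax}
\tau^\sharp(H)=\min_{1\le i\le n}\ \max\{\tau^*(a):\ a\ge H,\ a_i=H_i\}.
\end{equation}
There is a tuple $\bmu$ with $\tau_\bmu=\tau$ such that $D_\bmu$ and $\tau^*$ have disjoint supports if and only if the support of $\tau^*$ is not stable under coordinatewise minimum.
\end{corollary}

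A formula of the shape \eqref{minmax} was found for one particular model in \cite[Proposition 6.4]{Se}. We show that the equality $D_\bmu=\tau_\bmu^\sharp$ holds for a large class of measures.

\begin{definition}
A tuple $\bmu$ is \emph{scale-stationary}, with scaling function $T:\R^n\to\R$, if each $\mu_i$ is carried by $[0,1)^d$ and charges every dyadic cube, and if for every $q\in\R^n$,
\begin{equation}\label{stat}
\sum_{J\in\DD_{j'},\,J\subset I}\bmu(J)^q=\bmu(I)^q\,2^{-(j'-j)T(q)+o(j')}\qquad(j'\to\infty),
\end{equation}
uniformly in $0\le j\le j'$ and $I\in\DD_j$.
\end{definition}

For example, suppose that $\mu_i(I)=\exp(S_j\varphi_i(\xi)+o(j))$ uniformly over $I\in\DD_j$ and over the sequences $\xi$ coding a point of $I$, where $S_j\varphi_i$ is a Birkhoff sum of a continuous potential on the full shift. These are the weak Gibbs measures. They satisfy \eqref{stat} with $T(q)=-P(\sum_iq_i\varphi_i)/\ln2$, by the definition of the topological pressure $P$.

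\begin{theorem}\label{th-stat}
If $\bmu$ is scale-stationary, then $\tau_\bmu=T$ on $\QQ$, and $D_\bmu=\tau_\bmu^\sharp=T^\sharp$ on $\R^n$.
\end{theorem}

No differentiability or doubling property is assumed. The measures that we build for Theorem \ref{th-class} have different supports, as do those of \cite[Theorem 1.2]{Se}. We do not classify the pairs $(\tau_\bmu,D_\bmu)$ within the class of fully supported measures, but the bound remains optimal there for every finite $L^q$-spectrum.

\begin{theorem}\label{th-full}
Let $\tau:\R^n\to\R$ be the $L^q$-spectrum of a tuple of measures with support $[0,1]^d$. Then there is a scale-stationary, hence fully supported, tuple $\bmu$ with $\tau_\bmu=\tau$ and $D_\bmu=\tau^\sharp$.
\end{theorem}

Finally we return to the random pair of \cite{Se}, with $d=1$. The binomial measure $\mu_p$ gives the proportion $p$ of the mass of each dyadic interval to its left half. The measure $\nu_\eta$ is built in the same way, except that at each generation, independently, the proportion is $p_1$ with probability $\eta$ and $p_2$ otherwise. Put
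\[
T^\eta(q)=-\eta\log_2\big(p_1^{q_1+q_2}+(1-p_1)^{q_1+q_2}\big)-(1-\eta)\log_2\big(p_1^{q_1}p_2^{q_2}+(1-p_1)^{q_1}(1-p_2)^{q_2}\big).
\]

\begin{corollary}\label{cor-binom}
Let $p_1,p_2\in(0,1)$, $\eta\in[0,1]$ and $\bmu=(\mu_{p_1},\nu_\eta)$. Almost surely, $D_\bmu=\tau_\bmu^\sharp=(T^\eta)^\sharp$. Assume further that $0<\eta<1$ and that $p_1\ne p_2$ lie strictly on the same side of $1/2$. Then almost surely, at each point $H=\nabla T^\eta(q)$,
\[
\begin{cases}
D_\bmu(H)=\tau_\bmu^*(H)&\text{if }\min(q_1,q_2)\le0,\\
D_\bmu(H)=\min\big(D_{\mu_{p_1}}(H_1),D_{\nu_\eta}(H_2)\big)>\tau_\bmu^*(H)&\text{if }q_1,q_2>0 .
\end{cases}
\]
\end{corollary}

One formula thus covers the two cases treated separately in \cite[Theorems 1.3 and 1.4]{Se}. The last inequality holds on a non-empty open set, so it corrects \cite[Theorem 1.3(2)]{Se}, which asserts that $D_\bmu=\tau_\bmu^*$ everywhere. We locate the discrepancy in Section \ref{sec-binom}.

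Our constructions owe much to earlier ones. Prescribing exponents on long blocks of generations, inside separated cubes, is the method of \cite{Ba}, and Theorem \ref{th-full} extends to several measures a result of the kind proved in \cite{BS}. Alternating between several behaviors is the standard way to produce divergence points, see \cite{Ol,AB} and \cite[Proposition 6.6]{Se}.

Section \ref{sec-bound} contains the notations and the proof of Theorem \ref{th-bound}, and Section \ref{sec-prelim} two lemmas used throughout. Theorem \ref{th-class} and its corollaries are proved in Section \ref{sec-class}, Theorems \ref{th-stat} and \ref{th-full} in Section \ref{sec-stat}, and Corollary \ref{cor-binom} in Section \ref{sec-binom}.

\section{Notations and proof of Theorem \ref{th-bound}}\label{sec-bound}

\subsection{Notations}
From now on logarithms are in base $2$, and balls are open balls for the supremum norm. The canonical basis of $\R^n$ is $(e_i)$, and $\|q\|=\sum|q_i|$. The cube $tI$ is the concentric dilate of $I$ by the factor $t$. We write $\QQ=\bigcup_i\QQ_i$, where
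\[
\QQ_i=\{q:\ q_l\le0\text{ for all }l\ne i\}.
\]
For an integer $m$, $i(m)\in\{1,\dots,n\}$ is congruent to $m$ modulo $n$. Error terms may depend on $q$ and on other fixed parameters, but never on the cube considered.

We use the mass distribution principle \cite{Fa} in the following form: if $E$ is Borel, $\rho(E)>0$ and $\dimu(\rho,x)\ge s$ on $E$, then $\dim E\ge s$.

Functions $\tau$ as in (a), $L^q$-spectra and scaling functions all satisfy
\begin{equation}\label{superhom}
\tau(tq)\ge t\tau(q)\qquad(t\ge1).
\end{equation}
For the last two this is the inequality $\sum x_k^t\le(\sum x_k)^t$. Letting $t\to\infty$, we see that $\tau^\sharp$ and $\tau^*$ equal $-\infty$ wherever they are negative.

\subsection{Proof of Theorem \ref{th-bound}}
The theorem follows from the next lemma, applied with $c=q\cdot H$.

\begin{lemma}\label{lem-cover}
For $q\in\QQ$ and $c\in\R$, the set $E=\{x:\ h_\bmu(x)\in\R^n,\ q\cdot h_\bmu(x)\le c\}$ satisfies $\dim E\le c-\tau_\bmu(q)$.
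\end{lemma}

\begin{proof}
Say $q\in\QQ_i$, and let $x\in E$. Choose $I_j\in\DD_j$ whose closure contains $x$, and put $\alpha_l(j)=-\frac1j\log\mu_l(3I_j)$. Since $B(x,2^{-j})\subset3I_j\subset B(x,3\cdot2^{-j})$, these numbers are finite and $\liminf_j\alpha_l(j)=\dimu(\mu_l,x)$. For $l\ne i$ we have $q_l\le0$, so
\[
q_l\alpha_l(j)\le q_l\,\dimu(\mu_l,x)+o(1)
\]
as $j\to\infty$. Along a subsequence, $\alpha_i(j)\to\dimu(\mu_i,x)$. Hence, given $\ep>0$, we have $\bmu(3I_j)^q\ge2^{-j(c+\ep)}$ for infinitely many $j$.

Let $t<\tau_\bmu(q)$ be real. For large $j$, at most $Z_j(q)2^{j(c+\ep)}\le2^{j(c+\ep-t)}$ cubes of $\DD_j$ satisfy this inequality. Every point of $E$ lies in the closures of infinitely many of these cubes. So $\dim E\le c+\ep-t$, and $E$ is empty if this number is negative.
\end{proof}

\section{Preliminary results}\label{sec-prelim}

The first lemma turns the inequality $s\le\theta^\sharp(H)$ into $n$ behaviors, each of which realizes one coordinate of $H$ and does not go below the others.

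\begin{lemma}\label{lem-sep}
Let $G\subset\R^n\times[0,d]$ be non-empty, and $\theta(q)=\inf_{(a,r)\in G}(q\cdot a-r)$. Assume that $0\le s\le\theta^\sharp(H)$. For every $i$ and $\ep>0$, there is $(a,r)\in\conv G$ with
\[
a_l\ge H_l-\ep\ \text{ for all }l,\qquad a_i\le H_i+\ep,\qquad r\ge s-\ep .
\]
\end{lemma}

\begin{proof}
It suffices to show that $(H,s)$ is in the closure of the convex set
\[
W=\{(a-v,r-t):\ (a,r)\in\conv G,\ v\ge0,\ v_i=0,\ t\ge0\}.
\]
Otherwise there are $q\in\R^n$, $\gamma\in\R$ and $\delta>0$ such that
\[
q\cdot H-\gamma s+2\delta\le q\cdot(a-v)-\gamma(r-t)
\]
for all such $a,r,v,t$. Letting $v$ and $t$ grow gives $q\in\QQ_i$ and $\gamma\ge0$. Put $\gamma'=\gamma+\delta/d>0$. As $s\ge0$ and $r\le d$, we get $q\cdot H-\gamma's+\delta\le q\cdot a-\gamma'r$ on $G$. Thus $q'=q/\gamma'\in\QQ$ satisfies $q'\cdot H-\theta(q')<s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-nested}
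Let $(j_k)$ be increasing, with $j_{k+1}/j_k\to1$.
\begin{enumerate}
\item If $I_k\in\DD_{j_k}$ and $3I_{k+1}\subset I_k$ for all $k$, then $\bigcap_kI_k$ is a point $x$, and every measure $\mu$ satisfies $\dimu(\mu,x)=\liminf_k(-\log\mu(I_k))/j_k$.
\item Start from one cube of $\DD_{j_0}$. In each cube $I$ kept in $\DD_{j_{k-1}}$, keep exactly $N_k\ge1$ cubes $J\in\DD_{j_k}$ with $3J\subset I$. The limit set has dimension at least $\liminf_k\log(N_1\cdots N_k)/j_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $\overline{I_{k+1}}\subset I_k$ and $B(x,2^{-j_{k+1}})\subset I_k\subset B(x,2^{-j_k})$. For (2), apply (1) and the mass distribution principle to the measure giving the mass $(N_1\cdots N_k)^{-1}$ to each cube kept in $\DD_{j_k}$.
\end{proof}

\section{Description of all the pairs of spectra}\label{sec-class}

\subsection{The conditions of Theorem \ref{th-class} are necessary}
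Let $\tau=\tau_\bmu$, $D=D_\bmu$ and $h=h_\bmu$. Condition (c) is Theorem \ref{th-bound}.

\smallskip
\emph{Condition }(a). As $h$ is finite at some point, the set $\DD_j^+$ of cubes $I\in\DD_j$ with $\mu_i(3I)>0$ for all $i$ is non-empty. For a probability vector $\pi$ on $\DD_j^+$, put
\[
a_i(\pi)=-\frac1j\sum_I\pi_I\log\mu_i(3I)\ge0,\qquad \kappa(\pi)=-\frac1j\sum_I\pi_I\log\pi_I\in[0,d].
\]
Gibbs' inequality gives
\[
-\frac1j\log Z_j(q)=\min_\pi\big(q\cdot a(\pi)-\kappa(\pi)\big).
\]
Since $Z_j(e_i)\le3^d$, we have $\kappa(\pi)\le a_i(\pi)+2d/j$. So the points $(a(\pi),\max(\kappa(\pi)-2d/j,0))$ form a compact subset of $\Delta$. Let $F_j$ be a finite $1/j$-dense subset of it. Then
\[
\min_{(a,s)\in F_j}(q\cdot a-s)=-\frac1j\log Z_j(q)+O(1/j),
\]
and listing $F_1,F_2,\dots$ one after the other gives the sequence required in (a).

\smallskip
\emph{Condition }(b). The map $h$ is Borel. For $t<0$, the set $\{D>t\}=h([0,1]^d)\cap\R^n$ is therefore analytic. Let $t\ge0$. By Frostman's lemma for Borel sets \cite[Theorem 8.8]{Ma}, $D(H)>t$ if and only if there are a rational $t'>t$, an integer $C$ and a probability measure $\rho$ on $[0,1]^d$ such that
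\[
\rho(B(x,r))\le Cr^{t'}\ \text{ for all }x,r,\qquad \rho(\{h=H\})=1 .
\]
The first condition is closed in the weak topology. The second is a Borel condition on $(\rho,H)$, because $(\rho,H)\mapsto\rho(A_H)$ is Borel when $A_H$ are the sections of a Borel set \cite[Theorem 17.25]{Ke}. So $\{D>t\}$ is a countable union of projections of Borel sets.

\smallskip
\emph{Condition }(d). Let $n=1$. Then $\tau(1)=0$, so $\tau^*(H)\le H$. Also $h\le d$ holds $\mu$-almost everywhere. If $\tau^*(H)<H$, choose $q$ with $qH-\tau(q)<H$. By Lemma \ref{lem-cover}, for small $\ep$ the set $\{|h-H|\le\ep\}$ has dimension less than $H-\ep$, so it is $\mu$-null. The law of $h$ under $\mu$ is thus carried by $\{H:\tau^*(H)=H\}$, as is known from \cite{Ng}. If this law has an atom $H$, the mass distribution principle gives $D(H)\ge H$, hence $D(H)=H$. If not, $h$ takes uncountably many values in that set.

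\subsection{Slots, and an auxiliary measure}
We now assume (a)--(d). Let $c=3+\lceil\log(n+3)\rceil$ and
\[
j_k=\sum_{l=1}^k(l+c)=k^2/2+O(k).
\]
A cube $I\in\DD_{j_{k-1}}$ contains at least $3\cdot2^{dk}+n$ cubes of generation $j_k-3$. In each of them, fix a cube $J\in\DD_{j_k}$ such that $5J$ is still contained in it. We call these cubes $J$ the \emph{slots} of $I$. Their dilates $5J$ are pairwise disjoint subsets of $I$. Note that for dyadic cubes $I'$ and $J$,
\begin{equation}\label{five}
\text{if $I'$ is not larger than $J$ and $3I'$ meets $J$, then }3I'\subset5J .
\end{equation}

If $n\ge2$, let $\lambda$ be the Lebesgue measure on $[0,1)^d$. If $n=1$, let $\lambda$ be given by the next lemma, which is the only place where (d) is used. We write $\widetilde Z_N(q)$ for the sum of $\lambda(3I)^q$ over all the dyadic cubes of generation $N$ in $\R^d$.

\begin{lemma}\label{lem-filler}
Let $n=1$. There is a probability measure $\lambda$ on $[0,1)^d$ such that $D_\lambda\le D$, and $\widetilde Z_N(q)\le2^{-tN+O(1+\sqrt N)}$ for all $q$ and all real $t<\tau(q)$.
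\end{lemma}

\begin{proof}
By (a), $\tau^*(H)\le\min(H,d)$. In the first case of (d), let $\Gamma=\{H\}$ with $D(H)=H$. In the second case, the set $\{H:D(H)\ge0,\ \tau^*(H)=H\}$ is analytic and uncountable, so it contains a Cantor set $\Gamma$ \cite[Theorem 29.1]{Ke}. In both cases $\Gamma\subset[0,d]$, and every $\beta\in\Gamma$ satisfies
\begin{equation}\label{beta}
(q-1)\beta=q\beta-\tau^*(\beta)\ge\tau(q).
\end{equation}

We select cubes recursively. Each selected cube $I$ carries a compact set $\Gamma_I\subset\Gamma$ and a number $\beta_I\in\Gamma_I$. The unit cube carries $\Gamma$ and has mass $1$. If $I\in\DD_{j_{k-1}}$ is selected, we select $\lfloor2^{k\beta_I}\rfloor$ of its slots, which share its mass equally. In the first case they all carry $\Gamma$. In the second case they carry pairwise disjoint Cantor subsets of $\Gamma_I$ of diameter at most $1/k$. This defines $\lambda$.

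Along the nested cubes containing a point $x$ of the support, $\beta_I$ converges to some $\beta(x)\in\Gamma$, and $h_\lambda(x)=\beta(x)$ by Lemma \ref{lem-nested}. In the first case the support is covered by $2^{Hj_k}$ cubes of $\DD_{j_k}$, so its dimension is at most $H=D(H)$. In the second case $x\mapsto\beta(x)$ is injective, so the non-empty level sets are points, and $D\ge0$ on $\Gamma$. Hence $D_\lambda\le D$.

By \eqref{beta}, the selected cubes $I\in\DD_{j_k}$ satisfy
\[
\sum_I\lambda(I)^q\le\max_I\lambda(I)^{q-1}\le2^{-tj_k+O(k)}.
\]
Let $j_k\le N<j_{k+1}$, and let $I'$ of generation $N$ have $\lambda(3I')>0$. By \eqref{five}, $3I'\subset5I$ for one of these cubes $I$, and $3I'$ contains a selected slot of $I$. So $\lambda(3I')=2^{O(k+1)}\lambda(I)$. Each $I$ accounts for $2^{O(k+1)}$ cubes $I'$, and the bound follows.
\end{proof}

\subsection{Construction of the measures}
The measures are built along a weighted tree. Its infinite branches will produce $D$, and its finite branches will produce $\tau$ without affecting $D$.

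\smallskip
\textbf{Step 1: coding of $D$.} By (b), the non-empty set
\[
A=\big(\{D\ge0\}\times\{0\}\big)\cup\bigcup_{t\in\mathbb Q,\ t>0}\{D>t\}\times[0,t]
\]
is analytic, and $D(H)=\sup\{s:(H,s)\in A\}$ for every $H$. Let $\varphi$ be a continuous map from $\N^\N$ onto $A$, where $\N=\{0,1,\dots\}$. A finite binary word is written uniquely as $u=0^{n_1}1\cdots0^{n_p}10^l$ with $p,l\ge0$. Put
\[
(H_u,s_u)=\varphi(n_1,\dots,n_p,0,0,\dots).
\]
For every $\omega\in\{0,1\}^\N$, the points associated with the prefixes $\omega|m$ converge to a point $(H(\omega),s(\omega))$ of $A$. Indeed, they are eventually constant if $\omega$ has finitely many ones, and otherwise $\varphi$ is continuous at the sequence coded by $\omega$. Every point of $A$ is obtained in this way.

\smallskip
\textbf{Step 2: labels and types.} The \emph{labels of order} $m\ge1$ are the words $u\in\{0,1\}^m$ and one more symbol $*_m$. Each label receives a \emph{type} in $\Delta$. The type of $*_m$ is $(b_m,\sigma_m)$. Put
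\[
\theta_m(q)=\inf_{l\ge m}(q\cdot b_l-\sigma_l),
\]
which increases to $\tau(q)$. For $u\in\{0,1\}^m$, (c) gives $0\le s_u\le\tau^\sharp(H_u)\le\theta_m^\sharp(H_u)$. Apply Lemma \ref{lem-sep} to $G=\{(b_l,\sigma_l):l\ge m\}$, and lower the last coordinate to $s_u$ if it is larger. We get a type $(a_u,r_u)\in\Delta$ with
\begin{equation}\label{type1}
a_{u,l}\ge H_{u,l}-\tfrac1m\ \text{ for all }l,\qquad a_{u,i(m)}\le H_{u,i(m)}+\tfrac1m,\qquad |r_u-s_u|\le\tfrac1m .
\end{equation}
Moreover, the type $(a,r)$ of any label of order $m$ satisfies
\begin{equation}\label{type2}
q\cdot a-r\ge\theta_m(q)\qquad\text{for all }q\in\R^n .
\end{equation}

\smallskip
\textbf{Step 3: the weighted tree.} Let $M_m\ge d$ be a non-decreasing sequence bounding all the coordinates of the types of order at most $m$. Choose integers $k_0=0$ and
\[
k_m\ge mM_{m+1}(k_{m-1}+1).
\]
The root has level $0$, is labelled by the empty word, and has weights $w_i=1$. A vertex of level $k-1$, where $k_{m-1}<k\le k_m$, has the following families of children:
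\begin{itemize}
\item if $k-1>k_{m-1}$, one family, with the same label as the vertex;
\item if $k-1=k_{m-1}$ and its label is a word $u$, three families, labelled $u0$, $u1$ and $*_m$;
\item if $k-1=k_{m-1}$ and its label is $*_{m-1}$, none.
\end{itemize}
A family of level $k$ whose label has type $(a,r)$ consists of $\lfloor2^{kr}\rfloor$ vertices. Each of them, $v'$, is given the weights
\[
w_i(v')=\tfrac16\,2^{-ka_i}\,w_i(v),\qquad 1\le i\le n,
\]
where $v$ is the parent. We write $|v|$ for the level of $v$, and $w(v)^q=\prod_iw_i(v)^{q_i}$. The tree has three properties.
\begin{enumerate}
\item[(T1)] The children of $v$ have total $i$-th weight at most $w_i(v)/2$. This is because $r\le a_i$.
\item[(T2)] If $v'$ is a child of $v$ of level $k$, then $w_i(v')=2^{-o(j_k)}w_i(v)$. This is because $k>k_{m-1}\ge(m-1)M_m$, so that $kM_m=o(k^2)$.
\item[(T3)] Consider a label of order $m$ and type $(a,r)$. It is carried by $2^{j_{k_m}(r+o(1))}$ vertices of level $k_m$, and each of them has $w_i(v)=2^{-j_{k_m}(a_i+o(1))}$, uniformly in the label as $m\to\infty$. Indeed, the errors in the exponents are $O(M_mk_{m-1}^2+M_mk_m)=o(k_m^2)$.
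\end{enumerate}

\smallskip
\textbf{Step 4: the measures.} Attach to each vertex $v$ a cube $I_v\in\DD_{j_{|v|}}$, starting with the unit cube for the root. The children of $v$ receive distinct slots of $I_v$. We also set aside $n$ further slots $J_{v,1},\dots,J_{v,n}$ of $I_v$, called \emph{reservoirs}. With $\lambda_J$ the homothetic copy of $\lambda$ on $J$, define the probability measures
\[
\mu_i=C_i\sum_vw_i(v)\,\lambda_{J_{v,i}} .
\]
By (T1), the normalizing constant $C_i$ lies in $[1/2,1]$. If $J$ is a reservoir or a cube $I_v$, then $5J$ meets only the reservoirs contained in $J$. Hence
\begin{equation}\label{masses}
\tfrac12w_i(v)\le\mu_i(J_{v,i})\le\mu_i(I_v)=\mu_i(5I_v)\le2w_i(v).
\end{equation}

\subsection{Computation of the $L^q$-spectrum}
Let $S_k(q)=\sum_{|v|=k}w(v)^q$. By \eqref{masses}, $Z_{j_k}(q)\ge2^{-\|q\|}S_k(q)$. Keeping only the vertices labelled $*_m$ and using (T3), we get
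\[
Z_{j_{k_m}}(q)\ge2^{-j_{k_m}(q\cdot b_m-\sigma_m+o(1))}.
\]
By (a), $\tau_\bmu\le\tau$.

Conversely, let $t<\tau(q)$ be real. Then $\theta_m(q)>t$ for large $m$, so \eqref{type2} gives $S_k(q)\le3\cdot6^{\|q\|}2^{-kt}S_{k-1}(q)$ for large $k$. Therefore
\begin{equation}\label{Sk}
S_k(q)\le2^{-tj_k+O(k+1)} .
\end{equation}
Let $j_k\le j<j_{k+1}$, and let $I\in\DD_j$ have $\bmu(3I)^q\ne0$. All the mass lies in the cubes $I_v$ with $|v|=k$ and in the reservoirs $J_{v,i}$ with $|v|<k$. So $3I$ meets one of them.

Suppose that $3I$ meets $I_v$, with $|v|=k$. Then $3I\subset5I_v$ by \eqref{five}. The set $3I$ is a union of cubes of generation $j_{k+1}$ and has positive $\mu_i$-mass, so it contains $J_{v,i}$ or the cube of a child of $v$. By \eqref{masses} and (T2), $\mu_i(3I)=2^{o(j)}w_i(v)$ for every $i$. Each $v$ accounts for $2^{O(k)}$ cubes $I$. These cubes thus contribute at most $2^{o(j)}S_k(q)\le2^{-tj+o(j)}$ to $Z_j(q)$.

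Suppose that $3I$ meets a reservoir $J_{v,i}$, with $|v|=l<k$. Then $3I\subset5J_{v,i}$, where all the measures other than $\mu_i$ vanish. This is impossible if $n\ge2$. If $n=1$, Lemma \ref{lem-filler} and \eqref{Sk} bound the contribution of these cubes by
\[
2^{|q|}\sum_{l<k}S_l(q)\,\widetilde Z_{j-j_{l+1}}(q)\le2^{-tj+O(k)}.
\]

Hence $\tau_\bmu(q)\ge t$, and $\tau_\bmu=\tau$.

\subsection{Computation of the multifractal spectrum}
Let $X=\bigcap_k\bigcup_{|v|=k}I_v$. A point outside $X$ has a neighborhood meeting at most one reservoir. If $n\ge2$, some coordinate of $h_\bmu$ is therefore infinite at that point. If $n=1$, a level set of $h_\bmu$ outside $X$ is a countable union of copies of the corresponding level set of $h_\lambda$, and $D_\lambda\le D$. So it suffices to prove that
\[
\dim\{x\in X:h_\bmu(x)=H\}=D(H)\qquad\text{for all }H\in\R^n .
\]

A point $x\in X$ corresponds to an infinite branch $(v_k)$. Such a branch carries no label $*_m$, so its labels are the prefixes of some $\omega\in\{0,1\}^\N$. Let $X_\omega$ be the set of points with a given $\omega$. By Lemma \ref{lem-nested} and \eqref{masses},
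\[
\dimu(\mu_i,x)=\liminf_k\frac{-\log w_i(v_k)}{j_k}.
\]
Up to $O(k)$, the numerator is $\sum_{l\le k}l\,a_i^{(l)}$, where $(a^{(l)},r^{(l)})$ is the type of $v_l$. By \eqref{type1}, $a_i^{(l)}\ge H_i(\omega)-o(1)$, so the lower limit is at least $H_i(\omega)$. By (T3) and \eqref{type1}, the ratio tends to $H_i(\omega)$ along the levels $k_m$ with $i(m)=i$. Thus $h_\bmu=H(\omega)$ on $X_\omega$.

Since $r^{(l)}\to s(\omega)$, Lemma \ref{lem-nested}(2) gives $\dim X_\omega\ge s(\omega)$. By Step 1, the level set of $H$ in $X$ has dimension at least $D(H)$, and it is empty if $D(H)=-\infty$.

Finally, let $D(H)\ge0$ and $\ep>0$. If $H(\omega)=H$, then $s(\omega)\le D(H)$. So for all large $m$, the set $X_\omega$ is covered by the cubes of level $k_m$ whose label $u$ has $r_u\le D(H)+\ep$. By (T3), the number of such cubes, for all $u\in\{0,1\}^m$ together, is at most
\[
2^m\,2^{j_{k_m}(D(H)+\ep+o(1))}.
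\]
The level set therefore has dimension at most $D(H)+\ep$. This completes the proof of Theorem \ref{th-class}. \qed

\subsection{Proof of Corollaries \ref{cor-D} and \ref{cor-finite}}
Condition (a) gives $\tau(e_i)\ge0$ and $\tau(0)\ge-d$, hence $\tau^\sharp(H)\le\min(d,H_1,\dots,H_n)$. So the conditions of Corollary \ref{cor-D} are necessary. For the converse, apply Theorem \ref{th-class} with a sequence having every point of $\Delta$ as a limit point. The corresponding $\tau$ satisfies $\tau^*(H)=\tau^\sharp(H)=\min(d,H_1,\dots,H_n)$ on $[0,\infty)^n$.

Now let $\tau=\tau_\bmu$ be finite. As $\tau(0)<\infty$, the supports of the $\mu_i$ have a common point. As $\tau(-e_i)>-\infty$, the vector $h_\bmu$ is finite at that point. So $D_\bmu$ has non-empty support, and (a) holds. The sequence in (a) is bounded, again because $\tau(-e_i)>-\infty$. Let $F\subset\Delta$ be the convex hull of its limit points. Then $F$ is compact and, by Legendre duality \cite[Theorem 12.2]{Ro},
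\begin{equation}\label{F}
\tau(q)=\min_{(a,s)\in F}(q\cdot a-s),\qquad \tau^*(a)=\max\{s:(a,s)\in F\},
\end{equation}
with $\max\emptyset=-\infty$.

Lemma \ref{lem-sep} with $G=F$, together with compactness, gives the inequality $\le$ in \eqref{minmax}. Conversely, if $q\in\QQ_i$, $a\ge H$ and $a_i=H_i$, then $q\cdot H-\tau(q)\ge q\cdot a-\tau(q)\ge\tau^*(a)$. This proves \eqref{minmax}.

Let $K$ be the support of $\tau^*$. By \eqref{minmax}, the support of $\tau^\sharp$ consists of the coordinatewise minima of $n$ points of $K$. If $K$ is stable under minimum, it therefore contains the non-empty support of $D_\bmu$, for every $\bmu$ with $\tau_\bmu=\tau$. If not, apply Theorem \ref{th-class} to the function equal to $-\infty$ on $K$ and to $\tau^\sharp$ elsewhere. \qed

\section{Scale-stationary measures}\label{sec-stat}

In the first two subsections, $\bmu$ is scale-stationary. Taking $j=0$ in \eqref{stat} shows that $T$ is concave and that $T(0)=-d$. For $I\in\DD_j$, fix $I^\circ\in\DD_{j+2}$ with $3I^\circ\subset I$. By \eqref{stat} with $q=-e_i$ and $j'=j+2$,
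\begin{equation}\label{center}
2^{-o(j)}\mu_i(I)\le\mu_i(I^\circ)\le\mu_i(3I^\circ)\le\mu_i(I).
\end{equation}

\subsection{Computation of the $L^q$-spectrum on $\QQ$}
By \eqref{center}, $Z_{j+2}(q)\ge2^{-o(j)}\sum_{I\in\DD_j}\bmu(I)^q$. So $\tau_\bmu\le T$ on $\R^n$.

Let $q\in\QQ_i$ and $I\in\DD_j$. If $q_i\le0$, put $I'=I$. Otherwise, let $I'\in\DD_j$ be a cube of largest $\mu_i$-mass in $3I$. In both cases $\bmu(3I)^q\le3^{d|q_i|}\bmu(I')^q$, and each $I'$ is used at most $3^d$ times. So $\tau_\bmu(q)\ge T(q)$.

Hence $\tau_\bmu=T$ on $\QQ$, and $D_\bmu\le\tau_\bmu^\sharp=T^\sharp$ by Theorem \ref{th-bound}.

\subsection{Computation of the multifractal spectrum}
Call $(a,s)$ \emph{attainable} if, for all $\ep,\delta\in(0,1)$, the following holds when $j$ is large. For every integer $N\in[\delta j,j]$ and every $I\in\DD_j$, at least $2^{N(s-\ep)}$ cubes $J\in\DD_{j+N}$ satisfy
\[
3J\subset I\qquad\text{and}\qquad\Big|\log\frac{\mu_i(I)}{\mu_i(J)}-Na_i\Big|\le\ep N\quad\text{for all }i .
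\]

Let $G$ be the set of pairs $(\nabla T(q),\,q\cdot\nabla T(q)-T(q))$, where $q$ runs over the points of differentiability of $T$. These points are dense \cite[Theorem 25.5]{Ro} and the gradients are locally bounded, so $T(q)=\inf_{(a,s)\in G}(q\cdot a-s)$ for every $q$. On $G$ we have $s\le-T(0)=d$, and $s\ge0$ by differentiating \eqref{superhom} at $t=1$.

\begin{lemma}\label{lem-attain}
Every point of $\conv G$ is attainable.
\end{lemma}

\begin{proof}
Let $(a,s)\in G$ come from $q$. For $J\in\DD_{j+N}$ contained in $I^\circ$, we have $3J\subset I$; put $Y_i(J)=\frac1N\log(\mu_i(I)/\mu_i(J))$. By \eqref{stat} and \eqref{center}, for each fixed $q'$,
\[
\sum_J2^{-Nq'\cdot Y(J)}=2^{-N(T(q')+o(1))}.
\]
Let $\pi(J)$ be the probability proportional to $2^{-Nq\cdot Y(J)}$. For fixed $\gamma\in\R$,
\[
\sum_J\pi(J)\,2^{-N\gamma(Y_i(J)-a_i)}=2^{-N(T(q+\gamma e_i)-T(q)-\gamma a_i+o(1))}.
\]
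Put $\ep'=\ep/(1+\|q\|)$. Choose $\gamma_0>0$ so small that $|T(q+\gamma e_i)-T(q)-\gamma a_i|\le\gamma_0\ep'/2$ for $\gamma=\pm\gamma_0$ and all $i$. Markov's inequality gives
\[
\pi(|Y_i-a_i|>\ep')\le2^{-N(\gamma_0\ep'/2-o(1))}.
\]
So the cubes with $\max_i|Y_i(J)-a_i|\le\ep'$ have total probability at least $1/2$. Each of them has probability at most $2^{-N(s-\ep'\|q\|-o(1))}$. There are thus at least $2^{N(s-\ep)}$ of them, and $(a,s)$ is attainable.

It remains to see that attainable points form a convex set. Given two of them and $t\in(0,1)$, use the first during $\lfloor tN\rfloor$ generations. Then use the second, inside each cube obtained, during the remaining generations. Both lengths are at least a fixed proportion of the current generation, so the definition applies. The numbers of cubes multiply, and the logarithms of the mass ratios add up.
\end{proof}

Let $H$ be such that $s=T^\sharp(H)\ge0$; otherwise $T^\sharp(H)=-\infty$ and there is nothing to prove. Lemmas \ref{lem-sep} and \ref{lem-attain} give, for every $m\ge2$, an attainable point $(a^m,s^m)$ with
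\[
a^m_l\ge H_l-\tfrac1m\ \text{ for all }l,\qquad a^m_{i(m)}\le H_{i(m)}+\tfrac1m,\qquad s^m\ge s-\tfrac1m .
\]
Let $g_m$ be a generation from which the definition of attainability applies to this point with $\ep=\delta=1/m$.

Start from any cube of generation $j_0\ge g_2$, and proceed in stages $m=2,3,\dots$. A step of stage $m$ goes from generation $j_k$ to $j_{k+1}=j_k+N$, where $N=\lceil j_k/m\rceil$. It keeps, in each current cube, exactly $\lceil2^{N(s^m-1/m)}\rceil$ of the cubes provided by the definition. If stage $m$ began at generation $j$, we end it at a generation larger than $g_{m+1}$, than $mj\|a^m\|$, and than $m|\log\mu_i(I)|$ for all $i$ and all $I\in\DD_j$.

Then $j_{k+1}/j_k\to1$. Adding the increments along a nested sequence $(I_k)$ of kept cubes gives
\[
-\log\mu_i(I_k)\ge j_k(H_i-o(1)),
\]
with equality up to $o(j_k)$ at the ends of the stages $m$ such that $i(m)=i$. By Lemma \ref{lem-nested}, $h_\bmu=H$ on the limit set, whose dimension is at least $s$. This proves Theorem \ref{th-stat}. \qed

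\subsection{Proof of Theorem \ref{th-full}}
Full support gives $\tau(0)=-d$ and $\tau(e_i)=0$. Write $\tau$ as in \eqref{F}. Then $F$ contains a point $(a^0,d)$. Let $F_k$ consist of the first $k$ terms of a dense sequence in $F$.

Put $\ell_k=k+\lceil\log k\rceil+\lceil\log(2k+3)\rceil$. There are $k2^{dk}$ cubes $J\in\DD_{\ell_k}$ whose dilates $(2k+3)J$ are pairwise disjoint subsets of $[0,1)^d$. For each $(a,s)\in F_k$, mark $\lfloor2^{ks}\rfloor$ of them with $(a,s)$, no cube being marked twice.

We define $\phi_k:\DD_{\ell_k}\to\R^n$ by interpolating around the marked cubes. If $J'\subset(2k+1)J$, where $J$ is marked with $(a,s)$, let $r\ge0$ be the least integer such that $J'\subset(2r+1)J$, and put
\[
\phi_k(J')=a+\frac rk(a^0-a).
\]
Elsewhere, put $\phi_k=a^0$. Then $\phi_k=a^0$ on the cubes touching the boundary of the unit cube, and $k\phi_k$ varies by $O(1)$ between cubes that touch each other. We claim that
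\begin{equation}\label{onestep}
\sum_{J\in\DD_{\ell_k}}2^{-kq\cdot\phi_k(J)}=2^{-k\tau(q)+o(k)} .
\end{equation}
The marked cubes give the lower bound, by density. For the upper bound, the cubes around those marked with $(a,s)$ contribute at most
\[
(2k+1)^d\,2^{ks}\,2^{-k\min(q\cdot a,\,q\cdot a^0)}\le(2k+1)^d\,2^{-k\tau(q)},
\]
since $(a,s),(a^0,d)\in F$ and $s\le d$. The remaining cubes contribute at most $2^{d\ell_k-kq\cdot a^0}\le2^{-k\tau(q)+o(k)}$.

Let $p_{k,i}$ be the probability on $\DD_{\ell_k}$ proportional to $2^{-k\phi_{k,i}}$. By \eqref{onestep} at $q=e_i$, the normalizing constant is $2^{o(k)}$. Hence
\[
\sum_J\prod_ip_{k,i}(J)^{q_i}=2^{-\ell_k\tau(q)+o(k)},\qquad p_{k,i}(J)\ge2^{-O(k)}.
\]
Let $\mu_i$ be the law of the point obtained by choosing at each step $k$, independently, a subcube of the current cube in the relative position $J$ with probability $p_{k,i}(J)$. Since $a^0_i\ge d$, the probability of choosing a subcube touching the boundary is at most $2^{-k+o(k)}$. So the faces of dyadic cubes are $\mu_i$-null, and the mass of a cube of generation $j_k:=\ell_1+\dots+\ell_k$ is the product of the corresponding probabilities.

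Between two generations of the form $j_k$, the sum in \eqref{stat} factorizes. Rounding a generation $j$ up to the next $j_k$ changes the numbers of cubes and their masses by factors $2^{O(k)}=2^{O(\sqrt j)}$. So $\bmu$ is scale-stationary with $T=\tau$, and $D_\bmu=\tau^\sharp$ by Theorem \ref{th-stat}.

It remains to check that $\tau_\bmu=\tau$ on all of $\R^n$. Two touching cubes of generation $j_k$ have masses whose ratio is bounded independently of $k$. If they have the same parent in $\DD_{j_{k-1}}$, this is because $k\phi_k$ varies by $O(1)$. If not, both touch the boundaries of their parents, so the ratio equals that of the parents, which touch each other, and we conclude by induction. Now let $I\in\DD_j$ with $j_k\le j<j_{k+1}$, and let $I'\in\DD_{j_k}$ contain $I$. Then
\[
\mu_i(I)\le\mu_i(3I)\le\mu_i(3I')\le C\mu_i(I')\le2^{O(k)}\mu_i(I).
\]
Thus $\tau_\bmu=T=\tau$. \qed

\section{The randomly correlated binomial measures}\label{sec-binom}

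We prove Corollary \ref{cor-binom}. For $\bmu=(\mu_{p_1},\nu_\eta)$, the sum in \eqref{stat} equals $\bmu(I)^q$ times a product over the generations in $(j,j']$. Each factor is one of the two sums appearing in $T^\eta$, the first one when $\nu_\eta$ uses $p_1$. By the strong law of large numbers, almost surely, this happens $\eta(j'-j)+o(j')$ times, uniformly in $j\le j'$. So $\bmu$ is scale-stationary with $T=T^\eta$, and Theorem \ref{th-stat} gives the first assertion.

Now let $0<\eta<1$, and let $p_1\ne p_2$ be on the same side of $1/2$. By symmetry we may take $p_1,p_2<1/2$. Then $\tau_\bmu=T^\eta$ on $\R^2$, as stated in \cite[Theorem 1.3(1)]{Se}. Indeed, adjacent dyadic intervals are coded by words $w01^l$ and $w10^l$, so each of the two measures gives the left one at least a constant times the mass of the right one. For both measures, the mass of $3I$ is then comparable to that of the leftmost interval of $\DD_j$ in $3I$. This gives $\tau_\bmu\ge T^\eta$, and the reverse inequality was proved in Section \ref{sec-stat}.

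Put $\kappa_i=\log((1-p_i)/p_i)$. Up to a linear function, $T^\eta(q)$ equals
\[
-\eta\log\big(1+2^{-\kappa_1(q_1+q_2)}\big)-(1-\eta)\log\big(1+2^{-(\kappa_1q_1+\kappa_2q_2)}\big).
\]
The two linear forms in the exponents are independent, so the Hessian of $T^\eta$ is negative definite. In particular $\nabla T^\eta((0,\infty)^2)$ is open.

Let $H=\nabla T^\eta(q)$ and $\psi(q')=q'\cdot H-T^\eta(q')$. This strictly convex function attains its minimum $\tau_\bmu^*(H)$ only at $q$, so it tends to $+\infty$ at infinity. We know that $D_\bmu(H)=\inf_\QQ\psi$. If $q\in\QQ$, this equals $\tau_\bmu^*(H)$. If $q_1,q_2>0$, it is strictly larger, because $\QQ$ is closed. In that case the segment from $q$ to any $q'\in\QQ$ meets a coordinate axis, at a point where $\psi\le\psi(q')$. So the infimum may be taken over the two axes. By Theorem \ref{th-stat} applied to each measure separately, the infima over the axes are $D_{\mu_{p_1}}(H_1)$ and $D_{\nu_\eta}(H_2)$. \qed

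\medskip
The discrepancy with \cite[Theorem 1.3(2)]{Se} comes from the upper bound in \cite[Lemma 5.6]{Se}. There $H_1=\eta\alpha+(1-\eta)\beta$, and the maximum over $\alpha'\le\alpha$ of
\[
\eta D_{\mu_{p_1}}(\alpha')+(1-\eta)D_{\mu_{p_1}}\Big(\frac{H_1-\eta\alpha'}{1-\eta}\Big)
\]
is evaluated at $\alpha'=\alpha$. This strictly concave function is maximal at $\alpha'=H_1$, so that step is valid only when $\alpha\le\beta$.

\end{document}
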